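\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\expit}{expit}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Se}{S_{\mathrm{eff}}}

\title{Efficient Estimation and Its Limits in Model-Based Sensitivity Analysis with an Unspecified Confounder Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sensitivity to unmeasured confounding is often assessed by adding a latent variable $U$ to the treatment and outcome regressions. Zhang and Tchetgen Tchetgen (2019) left the law of $U$ unspecified. Their estimator is asymptotically normal if a Jacobian is nonsingular, and efficient if a working model for $U$ is correct. We show that this Jacobian is singular whenever the working model is supported on an interval, and we determine what can be achieved instead. Consider a normal outcome or any nonnegative infinitely divisible outcome family, with known dispersion. The treatment effect is root-$n$ estimable if and only if the base measure of the family is not singular with respect to its translate by the ratio of the two sensitivity parameters. Whenever this holds, one estimator, which uses no working model, attains the efficiency bound at every bounded law of $U$ and the covariates. For Poisson outcomes the ratio must be an integer; otherwise the minimax rate is slower than every power of $n$. For binary outcomes the effect is not identified. We give its identified set in stratified studies, and sharp closed-form bounds that hold with arbitrary covariates.
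\end{abstract}

\section{INTRODUCTION}

\subsection{Motivating example: Abduction and voting in Uganda}
Blattman (2009) reported that young men who had been abducted by the Lord's Resistance Army voted more often than comparable men who had not. A sceptic may reply that the rebels selected those who were politically engaged to begin with. Following Rosenbaum and Rubin (1983) and Imbens (2003), one can represent this objection by a latent variable $U$ and write
\begin{equation}\label{eq:example}
\begin{split}
\logit P(Y=1\mid Z,X,U)&=\beta Z+\lambda^TX+c_\delta U,\\
\logit P(Z=1\mid X,U)&=\kappa^TX+c_\gamma U.
\end{split}
\end{equation}
Here $Z$ records abduction, $Y$ voting and $X$ the measured covariates. The analyst fixes $(c_\delta,c_\gamma)$ and asks what the data then say about $\beta$.

The classical answer requires a distribution for $U$. Zhang and Tchetgen Tchetgen (2019), henceforth ZT, proposed to dispense with it, both in \eqref{eq:example} and in other generalized linear models with canonical link. They reanalysed the Uganda data with $U$ ranging over $[0,1]$.

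\subsection{Limitations of the locally efficient estimator}
ZT compute an efficient score for $\theta=(\lambda,\beta,\kappa)$ under a working law for $U$, by solving an integral equation. Their Theorem 1 states that the root of the resulting estimating equation is consistent and asymptotically normal. It is efficient if the working law is the true one. The theorem assumes regularity conditions, among them a nonsingular expected Jacobian.

That condition is reasonable when $U$ has a small known support, but it fails for a continuous confounder. If the working law is supported on an interval, the Jacobian is singular for every outcome family (Remark \ref{rem:jac}). In model \eqref{eq:example}, with $\beta c_\gamma c_\delta\ne0$, the exact estimating function is identically zero (Remark \ref{rem:six}). It is therefore open for which models $\beta$ can be estimated at rate $n^{-1/2}$, and whether efficiency can be reached without guessing the law of $U$.

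\subsection{A criterion and a globally efficient estimator}
We answer both questions for the outcome families in common use. The answer depends on the sensitivity parameters only through $r=c_\gamma/c_\delta$. The dispersion is known except in the last row of the table.

\begin{center}\small
\begin{tabular}{lll}\hline
Outcome & Condition & Result for $\beta$\\\hline
Normal, gamma, inverse Gaussian & any $r$ & efficient root-$n$ estimation\\
Poisson, negative binomial & $r\in\mathbb Z$ & efficient root-$n$ estimation\\
Poisson, negative binomial & $r\notin\mathbb Z$ & zero information\\
Bernoulli, binomial & $r\beta\ne0$ & zero information\\
Normal with unknown variance & $r\ne0$ & zero information\\\hline
\end{tabular}
\end{center}

The positive result rests on a thinning operation. We pass the outcomes in the two arms through Markov kernels that remove the treatment effect. The thinned outcome plus $rZ$ is then sufficient for $U$, which gives exactly unbiased estimating functions. Thinning adds noise, and the main step is to prove that these functions nevertheless span all the information in the model.

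Section \ref{sec:lit} fixes notation and reviews related work. Section \ref{sec:model} states the model and the criterion (Theorem \ref{thm:criterion}). Section \ref{sec:est} constructs the efficient estimator (Theorem \ref{thm:eff}) and finds the Poisson rate when the criterion fails (Theorem \ref{thm:pois}). Section \ref{sec:binary} treats binary outcomes (Theorem \ref{thm:binary}), and Section \ref{sec:disc} lists what remains open. Proofs are collected in the Supplementary Materials that follow.

\section{NOTATION AND LITERATURE REVIEW}\label{sec:lit}

\subsection{Notation}
We observe $n$ independent copies of $O=(X,Z,Y)\sim P$ with $Z\in\{0,1\}$. We write $\Pn$ for the sample average and $L_0^2(P)$ for the mean-zero square-integrable functions. Also $a^\pm=\max(\pm a,0)$, and $c,C$ denote positive constants that may change from line to line.

Let $\nu$ be a measure on $\mathbb R$ that is not concentrated at one point. Put $L(\eta)=\int e^{\eta y}\nu(dy)$, and let $\mathcal E$ be the interior of $\{L<\infty\}$. For $\eta\in\mathcal E$, the law $Q_\eta(dy)=e^{\eta y}\nu(dy)/L(\eta)$ has mean $\mu(\eta)$ and expectation operator $\E_\eta$. A known dispersion parameter is absorbed by rescaling $Y$. The translate of $\nu$ by $r$ is $\nu_r(A)=\nu(A-r)$.

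\subsection{Latent variables with unspecified distribution}
The closest work is ZT, whose construction follows Tsiatis and Ma (2004). We know of no later result that establishes root-$n$ estimability in their model. Other sensitivity analyses work in different models. For example, Yadlowsky et al.\ (2022) restrict the treatment odds only, and Jun and Zincenko (2026) take the confounder to be discrete.

Estimating functions that are unbiased at every value of a latent variable are the subject of functional differencing (Bonhomme, 2012). Bonhomme, Jochmans and Weidner (2026) characterize them abstractly through projections. Informative ones need not exist, as Chamberlain (2010) showed for binary panel data.

When the latent variable has a complete sufficient statistic, conditioning produces such functions (Lindsay, 1983; Stefanski and Carroll, 1987), and van der Vaart (1988) constructed efficient estimators in mixture models of that kind. For normal outcomes our estimating functions are of this known type. For the other families that device does not apply directly, because the normalizer $L(\beta Z+\lambda^TX+c_\delta U)$ couples $Z$ and $U$. To combine infinitely many estimating functions we use the ridge-regularized method of moments of Carrasco and Florens (2000).

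\section{MODEL SPECIFICATION}\label{sec:model}

\subsection{The semiparametric model}
\begin{assumption}\label{a1}
For fixed $c_\gamma$ and $c_\delta\ne0$,
\[
Y\mid Z,X,U\sim Q_{\beta Z+\lambda^TX+c_\delta U},\qquad \logit P(Z=1\mid X,U)=\kappa^TX+c_\gamma U .
\]
\end{assumption}

\begin{assumption}\label{a2}
$U\in[0,1]$, $X$ is bounded and $\E[XX^T]$ is nonsingular. The values $\beta z+\lambda^Tx+c_\delta u$, for $z\in\{0,1\}$, $u\in[0,1]$ and $x$ in the support of $X$, lie in a compact subset of $\mathcal E$.
\end{assumption}

Let $\M$ be the set of laws $P$ obtained in this way. The law $F$ of $(X,U)$ is otherwise arbitrary: it may be discrete or continuous, and $U$ may depend on $X$ in any manner. As in ZT, $\beta$ has a causal meaning when treatment is ignorable given $(X,U)$. Define
\[
V=\lambda^TX+c_\delta U,\qquad r=c_\gamma/c_\delta,\qquad \alpha=\kappa-r\lambda,\qquad \vartheta=(\beta,\alpha).
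\]
Then $Y\mid Z,X,V\sim Q_{V+\beta Z}$ and $\logit P(Z=1\mid X,V)=\alpha^TX+rV$.

For $g\in L^2(P)$ put
\begin{equation}\label{eq:psi}
\psi_g(x,v)=\E_v\,g(x,0,Y)+e^{\alpha^Tx+rv}\,\E_{v+\beta}\,g(x,1,Y).
\end{equation}
This is a positive multiple of $\E[g\mid X=x,V=v]$. It is analytic in $v$ on the interior $\mathcal J_x$ of the interval where both expectations converge absolutely. The \emph{unbiased estimating functions} form the space
\[
\N=\{g\in L^2(P):\ \psi_g(x,\cdot)\equiv0\text{ on }\mathcal J_x\text{ for almost every }x\}.
\]
Lemma \ref{lem:geom} shows that $\N$ is the orthocomplement of the nuisance scores in $L^2_0(P)$. The score for $\vartheta$ is
\[
S_\vartheta=\E\big[\big(Z\{Y-\mu(V+\beta Z)\},\ X^T\{Z-\expit(\alpha^TX+rV)\}\big)^T\,\big|\,O\big].
\]
Its projection onto $\N$ is the efficient score $\Se$, and $\I=\E[\Se\Se^T]$ is the efficient information.

\subsection{When is the treatment effect root-$n$ estimable?}
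\begin{definition}
The measure $\nu$ is \emph{thinnable} if the laws $Q_\eta$ are normal, or are infinitely divisible laws on $[0,\infty)$.
\end{definition}

The Poisson, negative binomial, gamma, inverse Gaussian and compound Poisson--gamma families are thinnable.

\begin{theorem}\label{thm:criterion}
Let Assumptions \ref{a1} and \ref{a2} hold.
\begin{enumerate}
\item[(a)] If $\nu$ is thinnable and $\nu,\nu_r$ are not mutually singular, then $\vartheta$ is identified and $\I$ is nonsingular at every $P\in\M$.
\item[(b)] If $\nu$ is thinnable and $\nu,\nu_r$ are mutually singular, then $\N=\{0\}$ at every $P\in\M$.
\item[(c)] If $\nu$ has bounded support, $r\ne0$, and $\beta$ is not the difference of two complex zeros of $L$, then $\N=\{0\}$.
\end{enumerate}
In cases (b) and (c), suppose that the law of $U$ given $X$ has infinite support almost surely. Then there are laws $P'_n\in\M$, with treatment effects $\beta_n$, such that
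\begin{equation}\label{eq:norootn}
\sqrt n\,|\beta_n-\beta|\to\infty,\qquad \mathrm{TV}\big((P_n')^{\otimes n},P^{\otimes n}\big)\to0 .
\end{equation}
\end{theorem}

By \eqref{eq:norootn}, no estimator is root-$n$ consistent both at $P$ and along $P_n'$. Condition (a) holds for every $r$ if $\nu$ has an absolutely continuous part with positive density on a half-line. For Poisson and negative binomial outcomes it holds exactly when $r$ is an integer. Part (c) excludes only countably many $\beta$. For binomial outcomes the zeros of $L$ are the odd multiples of $i\pi$, so it excludes only $\beta=0$.

\begin{remark}\label{rem:jac}
Shift $(\lambda,\kappa)$ in the direction $(c_\delta t,c_\gamma t)$, where $t$ is any vector. This has the same effect as shifting $U$ by $t^TX$. The inner product of the corresponding score with $g\in\N$ is therefore $\E[t^TX\,\partial_u\E(g\mid X,U=u)|_{u=U}]=0$. The estimating function of ZT is unbiased on the support of the working law, which is required to contain the true support. If that support is an interval and the function is square integrable, its components lie in $\N$ by analyticity. Its expected Jacobian is minus its covariance with the score for $\theta$, and so is singular. This is why we estimate $\vartheta$ and not $\theta$.
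\end{remark}

\begin{remark}\label{rem:six}
For binary $Y$, the function $(1+e^v)(1+e^{v+\beta})\psi_g(x,v)$ is a linear combination of $e^{jv}$ and $e^{(j+r)v}$, $j=0,1,2$. It has at most five real zeros unless it vanishes identically. Suppose $r\beta\neq0$. By the proof of part (c), a function $g(x,\cdot,\cdot)$ that is unbiased at six values of $U$ is then zero. On a working grid of six or more points, any nonzero estimating function thus comes from the numerical regularization of the integral equation.
\end{remark}

\begin{corollary}\label{cor:var}
Let $Y\mid Z,X,U\sim N(V+\beta Z,\sigma^2)$ with $\sigma^2$ unknown. Suppose that $r\ne0$, that $X$ includes an intercept, and that $U$ given $X$ has infinite support almost surely. Then \eqref{eq:norootn} holds in the enlarged model.
\end{corollary}

\section{ESTIMATION AND INFERENCE}\label{sec:est}

\subsection{From thinning to an estimating equation}
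Let $\nu$ be thinnable. We define a semigroup of Markov kernels $K_s$, $s\ge0$, that lower the natural parameter by $s$. If $Q_\eta$ is normal with variance $\varsigma$, then $K_s$ moves $y$ to $y-\varsigma s$.

In the nonnegative case we use a standard consequence of infinite divisibility (Steutel and van Harn, 2004, Chapter III). There is a measure $\varkappa$ on $[0,\infty)$ with
\begin{equation}\label{eq:steutel}
y\,\nu(dy)=(\nu*\varkappa)(dy),\qquad \int e^{\eta t}\varkappa(dt)=\mu(\eta).
\end{equation}
Disintegrate the image of $\nu\otimes\varkappa$ under $(y',t)\mapsto(y'+t,y')$ as $y\,\nu(dy)J(y,dy')$, where $J(y,\cdot)$ is a probability measure on $[0,y]$. Consider the Markov process that waits at $y$ for an exponential time of rate $y$ and then moves according to $J(y,\cdot)$. Its transition kernel over time $s$ is $K_s$. For the Poisson family this is the classical binomial thinning, $K_s(y,\cdot)=\mathrm{Bin}(y,e^{-s})$. For the gamma family with shape $a$, each move multiplies $y$ by a $\mathrm{Beta}(a,1)$ variable.

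Let $\vartheta$ lie in the interior of a known compact convex set $\Theta$, and fix $m>\max_\Theta|\beta|$. Draw $\tilde Y\sim K_{m+\beta Z}(Y,\cdot)$ and set $W=\tilde Y+rZ$. With $\rho=d\nu_r/d(\nu+\nu_r)$, define
\[
\pi_\alpha(x,w)=\frac{e^{\alpha^Tx+rm}\rho(w)}{1-\rho(w)+e^{\alpha^Tx+rm}\rho(w)} .
\]
In the normal case we take the continuous version of $\rho$.

Let $h_1,h_2,\dots$ list the functions $\cos\{t^T(x,w)\}$ and $\sin\{t^T(x,w)\}$ for all rational vectors $t$. Multiply the $j$th one, whose frequency is $t_j$, by a weight $a_j>0$ such that $\sum_ja_j^2(1+|t_j|)^4<\infty$. Integrating out the auxiliary draw gives
\[
g_{\vartheta,j}(x,z,y)=\int h_j(x,y'+rz)\{z-\pi_\alpha(x,y'+rz)\}\,K_{m+\beta z}(y,dy').
\]

\begin{proposition}\label{prop:thin}
Let $\nu$ be thinnable and $P\in\M$.
\begin{enumerate}
\item[(a)] $Q_\eta K_s=Q_{\eta-s}$ for $\eta\in\mathcal E$ and $s\ge0$.
\item[(b)] $P(Z=1\mid X,V,W)=\pi_\alpha(X,W)$. Hence $g_{\vartheta,j}\in\N$ for every $j$.
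\item[(c)] The functions $g_{\vartheta,j}$ span a dense subspace of $\N$.
\end{enumerate}
\end{proposition}

Part (b) says that, at the true $\beta$, treatment follows a logistic regression on $X$ with a known offset in $W$. Part (c) says that no information is lost, however large $m$ is.

\subsection{Consistency, asymptotic normality, and global efficiency}
Regard $G_\vartheta=(g_{\vartheta,j})_{j\ge1}$ as an element of $\ell^2$, and let $\tilde\vartheta$ minimize $\|\Pn G_\vartheta\|$ over $\Theta$. For a ridge parameter $\epsilon_n>0$, set
\[
\hat D=\Pn\,\partial_\vartheta G_{\tilde\vartheta},\qquad
\hat\Sigma=\Pn\,G_{\tilde\vartheta}\otimes G_{\tilde\vartheta},\qquad
\hat A=(\hat\Sigma+\epsilon_n)^{-1}\hat D,\qquad
\hat\I=\hat D^*\hat A,
\]
where $*$ denotes the adjoint. Our estimator is
\[
\hat\vartheta=\tilde\vartheta-\hat\I^{-1}\hat A^*\,\Pn G_{\tilde\vartheta}.
\]
Since $\hat\Sigma$ has rank at most $n$, the operator inverse reduces to an $n\times n$ linear system.

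\begin{theorem}\label{thm:eff}
In case (a) of Theorem \ref{thm:criterion}, let $\epsilon_n\to0$ and $n\epsilon_n^3\to\infty$. At every $P\in\M$ with $\vartheta$ interior to $\Theta$,
\[
\sqrt n(\hat\vartheta-\vartheta)=\frac1{\sqrt n}\sum_{i=1}^n\I^{-1}\Se(O_i)+o_p(1)\ \rightsquigarrow\ N(0,\I^{-1}),
\qquad \hat\I\to_p\I .
\]
The estimator is regular, and the limit law of any regular estimator is the convolution of $N(0,\I^{-1})$ with another law.
\end{theorem}

Unlike Theorem 1 of ZT, this result has no working model and no rank hypothesis on a Jacobian, and efficiency holds at every $F$. No smoothness of $F$ in $x$ or $u$ is needed. The estimator uses only $r$, so the range of a bounded confounder need not be known. Together, Theorems \ref{thm:criterion} and \ref{thm:eff} show that in a thinnable family the efficiency bound is attained whenever it is finite.

\subsection{Poisson outcomes with a non-integer ratio}
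Let $\M_B$ consist of the laws in $\M$ for which $|\theta|\le B$, $|X|\le B$, and the eigenvalues of $\E[XX^T]$ are at least $1/B$. Take $B\ge1$ large enough that $\M_B$ is nonempty.

\begin{theorem}\label{thm:pois}
Let the outcome be Poisson and $r\notin\mathbb Z$. For some $0<c<C$ and all large $n$,
\[
\exp\Big(-\frac{C\log n}{\log\log n}\Big)\le\inf_{T_n}\sup_{P\in\M_B}\E|T_n-\beta|\le\exp\Big(-\frac{c\log n}{\log\log n}\Big).
\]
\end{theorem}

Thus $\beta$ is identified, but no polynomial rate is possible. The proof uses polynomial approximation and moment matching, both familiar in Poisson problems (Cavalier and Hengartner, 2009; Wu and Yang, 2016). Ali (2026) obtains a rate of the same form, with a sharp constant, for a different functional.

\section{REPORTING A SENSITIVITY ANALYSIS FOR A BINARY OUTCOME}\label{sec:binary}

\subsection{Failure of point identification}
\begin{proposition}\label{prop:nonid}
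Let $Y$ be binary and $r\beta\ne0$. Suppose that $F(du\mid x)\ge\epsilon H(du)$ for all $x$, where $\epsilon>0$ and $H$ is a law on $[0,1]$ with at least six support points. Then every $\theta'$ close enough to $\theta$ generates the same $P$ when paired with a suitable law of $U$ given $X$.
\end{proposition}

This covers the $\mathrm{Beta}(2,2)$ design in Section 5.2 of ZT. It does not conflict with their Proposition 1, which holds the law of $U$ fixed.

\subsection{Sharp bounds}
Let $p_z(x)=P(Y=1\mid Z=z,X=x)$ and $\tau(x)=\logit p_1(x)-\logit p_0(x)$. For $u\in[0,1]$ and $q_0\in(0,1)$, define $q_1,\ell_0,\ell_1$ as the unique solutions of
\begin{equation}\label{eq:twopoint}
\logit q_1=\logit q_0+c_\gamma u,\qquad
p_z(x)=(1-q_z)\expit(\ell_z)+q_z\expit(\ell_z+c_\delta u).
\end{equation}
Let $\mathcal B(x)$ be the interval swept out by $\ell_1-\ell_0$ as $(u,q_0)$ varies. For $a,b\ge0$ put
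\[
a\star b=2\log\frac{\cosh\{(a+b)/4\}}{\cosh\{(a-b)/4\}}=4\operatorname{artanh}\{\tanh(a/4)\tanh(b/4)\}.
\]

\begin{theorem}\label{thm:binary}
Let $Y$ be binary and $P\in\M$.
\begin{enumerate}
\item[(a)] $\beta\in\mathcal B(x)$ for almost every $x$. If $X$ is the vector of indicators of finitely many strata, the identified set of $\beta$ is exactly $\bigcap_x\mathcal B(x)$.
\item[(b)] If $c_\gamma,c_\delta>0$, every element of $\mathcal B(x)$ below $\tau(x)$ is obtained with $u=1$.
\item[(c)] If $|c_\gamma|\le\gamma$ and $|c_\delta|\le\delta$, then for almost every $x$
\begin{equation}\label{eq:env}
\beta-\delta\star(\gamma+\delta\star\beta^+)\ \le\ \tau(x)\ \le\ \beta+\delta\star(\gamma+\delta\star\beta^-).
\end{equation}
Neither bound can be improved, for any $(\beta,\gamma,\delta)$.
\end{enumerate}
\end{theorem}

By part (b), a binary confounder is the least favourable one in the direction that explains an effect away, provided its prevalence is varied too. At $\beta=0$, \eqref{eq:env} reads $|\tau(x)|\le\gamma\star\delta$. Bounding factors of this form are known (Lee, 2011; Ding and VanderWeele, 2016; Lepp\"al\"a, 2026), and we claim no novelty for that case. For $\beta\ne0$ the inner term accounts for the noncollapsibility of the odds ratio.

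The map $b\mapsto\delta\star b$ has slope at most $\tanh(\delta/4)<1$, so both bounds in \eqref{eq:env} increase strictly in $\beta$. Take a confidence interval for any average of $\tau(X)$, such as the Mantel--Haenszel log odds ratio in a stratified study. Retain the values of $\beta$ for which the range \eqref{eq:env} meets it. The result is a confidence interval for $\beta$, with at least the same coverage under every law of $U$ and every $|c_\gamma|\le\gamma$, $|c_\delta|\le\delta$. For example, with $\gamma=\delta=1$ it excludes $\beta\le0$ as soon as the lower confidence limit exceeds $1\star1\approx0.24$.

\section{DISCUSSION}\label{sec:disc}
Leaving the law of $U$ unspecified does not by itself give an estimable treatment effect. For thinnable families, translation of the base measure by $c_\gamma/c_\delta$ decides the matter, and in the favourable case no working model is needed for efficiency. Identification there relies on the assumed shape of the outcome law, as Corollary \ref{cor:var} illustrates. The warning of Franks, D'Amour and Feller (2020) about the observable implications of latent confounder models therefore still applies. For binary outcomes, bounds should replace point estimates.

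Several cases remain open. We have not treated unbounded confounders, non-binary treatments, unbounded outcome families that are not thinnable, or unknown dispersion outside the normal family. With binary outcomes and non-saturated covariates, our bounds are valid but may be wider than the identified set. We have not found the constant in Theorem \ref{thm:pois}, nor studied the finite-sample behaviour of $\hat\vartheta$.

\bigskip
\section*{Supplementary Material A: Geometry of the Model}

A \emph{smooth path} is a family $P_t\in\M$, $t\ge0$, with $P_0=P$, that is differentiable in quadratic mean at $t=0$. We also require that $\vartheta_t=\vartheta+td+o(t)$ for some $d$, and that Assumption \ref{a2} holds uniformly in $t$. Regularity of an estimator refers to these paths.

Let $\eta$ range over the compact set of Assumption \ref{a2}. By the Cauchy--Schwarz inequality there is $\epsilon_0>0$ such that $\E_{\eta+t}|\phi|\le C(\E_\eta\phi^2)^{1/2}$ for all $\phi$ and $|t|\le2\epsilon_0$. Hence, for $g\in L^2(P)$ and almost every $x$, the interval $\mathcal J_x$ contains the $\epsilon_0$-neighbourhood of the support of $V$ given $X=x$. In the nonnegative case $\mathcal J_x$ is unbounded below. Also $Y$ has moments of all orders.

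\begin{lemma}\label{lem:geom}
(a) There is a convex cone $\mathcal T$, whose closed linear span is $L_0^2(P)\ominus\N$, such that for all $d$ and all $s\in\mathcal T$ some smooth path has velocity $d$ and score $d^TS_\vartheta+s$.

(b) Suppose that $U$ given $X$ has infinite support almost surely. Suppose also that some smooth variation of the finite-dimensional parameters has $d\beta/dt\ne0$ and a score $s_0$ orthogonal to $\N$. Then \eqref{eq:norootn} holds.
\end{lemma}

\begin{proof}
(a) Let $F'$ be the law of $(X,(1-\epsilon)U+\epsilon U')$, where $U'$ is uniform on $[0,1]$ and independent of $(X,U)$. For bounded $a\ge0$ take $F_t=(1-t\int a\,dF')F+t\,aF'$ and $\vartheta_t=\vartheta+td$, keeping $\lambda$ fixed.

Moving $u$ by at most $\epsilon$ multiplies the conditional density of $(Z,Y)$ by at most $Ce^{\epsilon|c_\delta y|}$. So for small $t$ the derivative of $dP_t/dP$ is bounded by $C(1+|Y|)e^{2\epsilon|c_\delta Y|}$, which is square integrable when $\epsilon$ is small. By dominated convergence $dP_t/dP$ is differentiable in $L^2(P)$, and the path is smooth. Its score is $d^TS_\vartheta+s_a$, where $s_a$ is linear in $a$ and
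\[
\E[g\,s_a]=\int\E[g\mid X=x,U=u]\,a(x,u)\,dF'(x,u),\qquad g\in L^2_0(P).
\]
Let $\mathcal T=\{s_a\}$ and take $\epsilon|c_\delta|<\epsilon_0$. Under $F'$, the law of $V$ given $X=x$ is absolutely continuous and concentrated on $\mathcal J_x$. By analyticity, $g\perp\mathcal T$ if and only if $g\in\N$. In particular $\N$ is closed.

(b) For bounded $a$ with $\int a\,dF=0$, the path $(1+ta)F$ has score $\E[a\mid O]$. A function $g\in L_0^2(P)$ is orthogonal to all these scores if and only if $\psi_g(X,V)=0$ almost surely. The conditional support of $V$ has an accumulation point in $\mathcal J_x$, so this is equivalent to $g\in\N$. These scores therefore form a dense linear subspace of $L^2_0(P)\ominus\N$.

For each integer $j$, choose $a$ with $\|s_0+\E[a\mid O]\|\le j^{-2}$, and vary the parameters and $F$ together. At $t=j/\sqrt n$, the Hellinger bound for product measures gives $\limsup_n\mathrm{TV}(P_t^{\otimes n},P^{\otimes n})\le1/(2j)$. Meanwhile $\sqrt n|\beta_t-\beta|\to j\,|d\beta/dt|$. Let $j=j_n\to\infty$ slowly enough.
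\end{proof}

\section*{Supplementary Material B: Thinning and the Proof of Proposition \ref{prop:thin}}

\subsection*{B.1: Parts (a) and (b)}
Part (a) is immediate for the normal family. In the nonnegative case $K_s=e^{s\mathcal A}$, where
\[
\mathcal A\phi(y)=y\int\{\phi(y')-\phi(y)\}J(y,dy').
\]
The operator $\mathcal A$ has norm at most $2y$ on bounded functions on $[0,y]$. Consequently
\begin{equation}\label{eq:deriv}
|\partial_s^iK_s\phi(y)|\le(2y)^i\|\phi\|_\infty,\qquad i=0,1,2 .
\end{equation}
For bounded $\phi$, \eqref{eq:steutel} gives
\[
\E_\eta\mathcal A\phi=\mu(\eta)\E_\eta\phi-\E_\eta[Y\phi]=-\partial_\eta\E_\eta\phi.
\]
So $t\mapsto\E_{\eta-s+t}K_t\phi$ has derivative zero on $[0,s]$, which proves (a).

By (a), $\tilde Y\mid X,V,Z\sim Q_{V-m}$. Given $X=x$ and $V=v$, the law of $(Z,W)$ is therefore
\begin{equation}\label{eq:joint}
b(x,v)\,e^{(v-m)w}\times
\begin{cases}\nu(dw),&z=0,\\ e^{\alpha^Tx+rm}\,\nu_r(dw),&z=1,\end{cases}
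\end{equation}
where $b(x,v)=\{(1+e^{\alpha^Tx+rv})L(v-m)\}^{-1}$. The factor involving $v$ is common to the two arms. This proves (b).

\subsection*{B.2: Part (c)}
Let $\tilde P$ be the law of $(X,Z,W)$, and let $\tilde\N=\{\phi\in L^2(\tilde P):\E[\phi\mid X,W]=0\}$. Each element of $\tilde\N$ has the form $h(X,W)\{Z-\pi_\alpha(X,W)\}$. By uniqueness of Fourier transforms, the $h_j$ span a dense subspace of $L^2$ of any finite measure. So the functions $h_j\,(Z-\pi_\alpha)$ span a dense subspace of $\tilde\N$.

The map $R\phi=\E[\phi(X,Z,W)\mid O]$ is a contraction from $L^2(\tilde P)$ to $L^2(P)$. The closed span $\N_0$ of the $g_{\vartheta,j}$ thus satisfies $R\tilde\N\subset\N_0\subset\N$. By \eqref{eq:joint} and uniqueness of Laplace transforms, we also have
\begin{equation}\label{eq:complete}
\phi\in L^2(\tilde P)\ \text{ and }\ R\phi\in\N\quad\Longrightarrow\quad\phi\in\tilde\N .
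\end{equation}
In the normal case $R$ is onto, so $\N=\N_0$.

Now consider the nonnegative case. Fix $g\in\N$, and for $s\ge0$ define
\[
g^s(x,z,y)=e^{-rsz}\,K_s\{g(x,z,\cdot)\}(y).
\]
We show that $g^s\in\N_0$ for large $s$, and then continue analytically to $s=0$.

\emph{Step 1: $g^s\in\N$, and $g^s\to g$ as $s\downarrow0$.} Jensen's inequality, part (a) and $e^{-sy}\le1$ give
\begin{equation}\label{eq:contract}
\E_\eta(K_s\phi)^2\le\E_{\eta-s}\phi^2\le\frac{L(\eta)}{L(\eta-s)}\,\E_\eta\phi^2 .
\end{equation}
So $g\mapsto g^s$ is a bounded operator on $L^2(P)$, uniformly for bounded $s$. For bounded $\phi$ we have $|K_s\phi(y)-\phi(y)|\le2\|\phi\|_\infty(1-e^{-sy})$. Since bounded functions are dense, $g^s\to g$ in $L^2(P)$. Finally, \eqref{eq:psi} gives $\psi_{g^s}(x,v)=\psi_g(x,v-s)=0$.

\emph{Step 2: $g^s\in\N_0$ for $s\ge m+|\beta|$.} Put
\[
\phi(x,z,w)=e^{-rsz}K_{s-m-\beta z}\{g(x,z,\cdot)\}(w-rz).
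\]
The semigroup property gives $R\phi=g^s$. Given $(X,V,Z)$, the second moment of $\phi$ is at most $C\,\E_{V+\beta Z-s}\,g(X,Z,\cdot)^2$. Hence $\phi\in L^2(\tilde P)$ by \eqref{eq:contract}. By Step 1 and \eqref{eq:complete}, $\phi\in\tilde\N$, and so $g^s\in\N_0$.

\emph{Step 3: for $f\in L^2(P)$, the map $s\mapsto\E[fg^s]$ is real analytic on $(0,\infty)$.} Run the jump process $\Upsilon$ from $y$ for one unit of time. Let $N$ be its number of moves, and let $\xi=\int_0^1\Upsilon_t\,dt$, so that $0\le\xi\le y$. Multiplying all rates by $s>0$ changes the law of the path by the likelihood ratio $s^Ne^{-(s-1)\xi}$. Therefore
\[
K_s\phi(y)=\E\big[s^Ne^{-(s-1)\xi}\phi(\Upsilon_1)\mid\Upsilon_0=y\big].
\]
The integrand is an entire function of $s$. For complex $s$ put $e_s=|s|-\operatorname{Re}s$. The expected modulus of the integrand is then at most $e^{e_sy}K_{|s|}|\phi|(y)$.

In a small complex neighbourhood of any point of $(0,\infty)$ we have $2e_s\le|s|$, and $\eta+2e_s$ stays in a compact subset of $\mathcal E$. There
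\[
\E_\eta\big[e^{2e_sY}(K_{|s|}|\phi|)^2\big]\le C\,\E_{\eta+2e_s}K_{|s|}\phi^2=C\,\E_{\eta+2e_s-|s|}\phi^2\le C\,\E_\eta\phi^2 .
\]
By the Cauchy--Schwarz inequality, $\E[fg^s]$ is thus the integral, over $O$ and the path, of a function that is holomorphic in $s$ and has locally bounded $L^1$ norm. The theorems of Fubini and Morera show that it is holomorphic.

To conclude, let $f\perp\N_0$. Then $\E[fg^s]=0$ for large $s$ by Step 2, for all $s>0$ by Step 3, and for $s=0$ by Step 1. Hence $g\in\N_0$. \qed

\subsection*{B.3: The overlap is unbounded}
Let $\omega=\min(\rho,1-\rho)(\nu+\nu_r)$. It is nonzero exactly when $\nu$ and $\nu_r$ are not mutually singular.

\begin{lemma}\label{lem:overlap}
If $\nu$ is thinnable and $\omega\ne0$, then $\omega$ has unbounded support.
\end{lemma}

\begin{proof}
The normal case is clear. Otherwise \eqref{eq:steutel} gives $\omega*\varkappa\le\nu*\varkappa\ll\nu$ and $\omega*\varkappa\le\nu_r*\varkappa\ll\nu_r$. Hence $\omega*\varkappa\ll\omega$. Since $\mu$ is not constant, $\varkappa$ has a support point $t>0$. The support of $\omega$ is then closed under adding $t$.
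\end{proof}

\section*{Supplementary Material C: Proofs of the Main Results}

\subsection*{C.1: Proof of Theorem \ref{thm:criterion}}
\emph{Part (a): identification.} We show that $\E G_{\vartheta'}=0$ forces $\vartheta'=\vartheta$. Let $W'$ be constructed with $\beta'$ in place of $\beta$, and put $e=\beta-\beta'$. The equation $\E G_{\vartheta'}=0$ implies $P(Z=1\mid X,W')=\pi_{\alpha'}(X,W')$.

The law of $(Z,W')$ is \eqref{eq:joint} with the arm $z=1$ multiplied by $e^{e(w-r)}L(v-m)/L(v-m+e)$. For almost every $x$ and $\omega$-almost every $w$, it follows that
\[
(\alpha-\alpha')^Tx+e\,(w-r)+\log\E^{x,w}\Big[\frac{L(V-m)}{L(V-m+e)}\Big]=0 .
\]
Here $\E^{x,w}$ averages over $v$ with weights proportional to $b(x,v)e^{vw}F(dv\mid x)$. The last term is bounded in $w$ by Assumption \ref{a2}. Lemma \ref{lem:overlap} therefore gives $e=0$. Then $(\alpha-\alpha')^TX=0$ almost surely, so $\alpha=\alpha'$. As $\Theta$ can be chosen to contain any two parameter values, $\vartheta$ is identified.

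\emph{Part (a): information.} Suppose $d^T\I d=0$ with $d=(d_0,d_1)$. Then $d^TS_\vartheta\perp\N$. Under the parameter $\vartheta+td$, with $W$ still constructed at $\vartheta$, the thinned outcome has conditional law $Q_{V-m+td_0Z}$. Differentiate the mean of $g_{\vartheta,j}$ at $t=0$ and use Proposition \ref{prop:thin}(b):
\begin{align*}
0&=\E\Big[h_j\,(Z-\pi_\alpha)\big(d_0Z\{W-r-\mu(V-m)\}+d_1^TX\{Z-\expit(\alpha^TX+rV)\}\big)\Big]\\
&=\E\Big[h_j\,\pi_\alpha(1-\pi_\alpha)\big(d_0\{W-r-\E[\mu(V-m)\mid X,W]\}+d_1^TX\big)\Big].
\end{align*}
This holds for all $j$. So the last factor vanishes for almost every $x$ and $\omega$-almost every $w$. Because $\mu(V-m)$ is bounded, Lemma \ref{lem:overlap} gives $d_0=0$, and then $d_1=0$.

\emph{Part (b).} Here $\pi_\alpha(X,W)\in\{0,1\}$, so $Z=\pi_\alpha(X,W)$ almost surely. Every $g_{\vartheta,j}$ vanishes, and Proposition \ref{prop:thin}(c) gives $\N=\{0\}$.

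\emph{Part (c).} We use two classical facts about nonzero finite signed measures with compact support (Titchmarsh, 1926; Levin, 1996, Lectures 16 and 17). First, if the convex hull of the support has length $l$, the Laplace transform has $(l/\pi+o(1))R$ zeros, with multiplicity, in the disc of radius $R$. Second, convex hulls of supports add under convolution.

Let $[y_0,y_1]$ be the convex hull of the support of $\nu$. Fix $x$, and let $L_z$ be the Laplace transform of $g(x,z,\cdot)\nu$. If $\psi_g(x,\cdot)\equiv0$, then
\[
L_0(v)\,L(v+\beta)=-e^{\alpha^Tx+rv}L_1(v+\beta)\,L(v),\qquad v\in\mathbb C .
\]
Either both $L_z$ vanish identically or neither does. Suppose that neither does. The functions $L(\cdot)$ and $L(\cdot+\beta)$ have no common zero. Hence every zero of $L$ is a zero of both $L_0$ and $L_1$, with at least the same multiplicity.

By the first fact, the supports of both measures $g(x,z,\cdot)\nu$ have convex hull $[y_0,y_1]$. By the second, the two sides of the identity are transforms of measures with hulls $[2y_0,2y_1]$ and $[2y_0+r,2y_1+r]$. This contradicts $r\ne0$.

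Finally, \eqref{eq:norootn} follows from Lemma \ref{lem:geom}(b). \qed

\subsection*{C.2: Proof of Corollary \ref{cor:var}}
Put $W_0=Y-(\beta-r\sigma^2)Z$. Taking the ratio of two normal densities gives
\[
P(Z=1\mid X,V,W_0)=\pi_0:=\expit(\alpha^TX+rW_0-r^2\sigma^2/2).
\]
Apply Proposition \ref{prop:thin} to $Y/\sigma^2$. It shows that the functions $h(X,W_0)(Z-\pi_0)$, with $h$ bounded, are dense in $\N$.

Now increase $\sigma^2$ by $t$, $\beta$ by $rt$, and the intercept of $\alpha$ by $r^2t/2$. The functions $W_0$ and $\pi_0$ do not change, so every such $h(X,W_0)(Z-\pi_0)$ keeps mean zero. The score of this variation is therefore orthogonal to $\N$, while $d\beta/dt=r\ne0$. The proof of Lemma \ref{lem:geom}(b) applies unchanged. \qed

\subsection*{C.3: Proof of Theorem \ref{thm:eff}}
Uniformly over $\Theta$,
\begin{equation}\label{eq:G}
\|\partial^i_\vartheta G_\vartheta(O)\|\le C(1+|Y|)^i,\qquad i=0,1,2 .
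\end{equation}
This follows from \eqref{eq:deriv} in the nonnegative case, and from the smoothness of $h_j$ and $\pi_\alpha$ in the normal case. From now on $\vartheta$ is the true value. Write $G=G_\vartheta$, $D=\E\,\partial_\vartheta G$ and $\Sigma=\E[G\otimes G]$. Define $T:\ell^2\to L^2(P)$ by $Ta=\langle a,G\rangle$. Then $\Sigma=T^*T$, and the range of $T$ is dense in $\N$ by Proposition \ref{prop:thin}(c).

\emph{Step 1: the information identity.} Take a smooth path with velocity $d$ and score $s$. Since $G$ is bounded, $\E_{P_t}G=t\,\E[Gs]+o(t)$. Since $\E_{P_t}G_{\vartheta_t}=0$, \eqref{eq:G} also gives $\E_{P_t}G=-tDd+o(t)$. Hence $\E[Gs]=-Dd$.

In particular $D=-T^*S_\vartheta$, and $D$ is injective because $\I$ is nonsingular. Moreover $s-d^TS_\vartheta\perp\N$, so that
\begin{equation}\label{eq:gradient}
\E[\I^{-1}\Se\,s]=d .
\end{equation}

\emph{Step 2: the preliminary estimator.} Compactness of $\Theta$ and \eqref{eq:G} give
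\[
\sup_{\vartheta'\in\Theta}\|\Pn G_{\vartheta'}-\E G_{\vartheta'}\|\to_p0.
\]
By Section C.1, the continuous map $\vartheta'\mapsto\E G_{\vartheta'}$ vanishes only at $\vartheta$. So $\tilde\vartheta\to_p\vartheta$. Next,
\[
\|\Pn G_{\tilde\vartheta}\|\le\|\Pn G\|=O_p(n^{-1/2}),\qquad
\Pn G_{\tilde\vartheta}=\Pn G+\{D+o_p(1)\}(\tilde\vartheta-\vartheta).
\]
Injectivity of $D$ gives $\tilde\vartheta-\vartheta=O_p(n^{-1/2})$. By \eqref{eq:G}, both $\hat D-D$ and $\hat\Sigma-\Sigma$ are then $O_p(n^{-1/2})$ in Hilbert--Schmidt norm.

\emph{Step 3: the weights.} Let $A_n=(\Sigma+\epsilon_n)^{-1}D$. The spectral theorem gives $\|A_n\|=O(\epsilon_n^{-1/2})$ and
\[
TA_n=-TT^*(TT^*+\epsilon_n)^{-1}S_\vartheta\to-\Se\quad\text{in }L^2(P).
\]
Therefore $D^*A_n\to\I$. Furthermore,
\[
\hat A-A_n=(\hat\Sigma+\epsilon_n)^{-1}\{\hat D-D-(\hat\Sigma-\Sigma)A_n\}=O_p\{(n\epsilon_n^3)^{-1/2}\}=o_p(1).
\]
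It follows that $\hat\I\to_p\I$.

\emph{Step 4: the expansion.} By \eqref{eq:G}, $\Pn G_{\tilde\vartheta}=\Pn G+\hat D(\tilde\vartheta-\vartheta)+O_p(n^{-1})$. Since $\hat A^*\hat D=\hat\I$,
\[
\sqrt n(\hat\vartheta-\vartheta)=-\hat\I^{-1}\hat A^*\{\sqrt n\,\Pn G+O_p(n^{-1/2})\}
=-\hat\I^{-1}\sqrt n\,\Pn(TA_n)+o_p(1).
\]
The function $TA_n+\Se$ is nonrandom, has mean zero, and tends to zero in $L^2(P)$. This gives the stated expansion.

Regularity follows from \eqref{eq:gradient} and Le Cam's third lemma. For the last claim we use Theorem 25.20 of van der Vaart (1998). It states that, if a functional is differentiable relative to a convex tangent cone, every regular limit law is a convolution with the centred normal law whose covariance is that of the efficient influence function. By Lemma \ref{lem:geom}(a), the scores $d^TS_\vartheta+s$ with $s\in\mathcal T$ form such a cone, and $\Se$ lies in its closed span. By \eqref{eq:gradient}, the efficient influence function is $\I^{-1}\Se$. \qed

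\subsection*{C.4: Proof of Theorem \ref{thm:pois}}
Write $\Lambda=e^V$ and $l_n=\log n/\log\log n$.

\emph{Upper bound.} On $\M_B$, $\Lambda$ lies in a known interval $[\Lambda_-,\Lambda_+]\subset(0,\infty)$, and $\alpha$ lies in a known ball. Define
\[
\Phi(a)=\E\big[X\{Z-(1-Z)e^{a^TX}\Lambda^r\}\big],\qquad \Psi(a)=\E\big[(1-Z)e^{a^TX}\Lambda^{r+1}\big].
\]
The model gives $\Phi(\alpha)=0$ and $e^\beta=\E[ZY]/\Psi(\alpha)$. On the ball, the eigenvalues of $-\nabla\Phi$ are at least $c$, so $|\Phi(a)|\ge c|a-\alpha|$.

Replace $\Lambda^r$ and $\Lambda^{r+1}$ by their Taylor polynomials of degree $k=\lfloor l_n/2\rfloor$ about $\Lambda_+$. The uniform error is at most $Ce^{-ck}$, and the coefficients of the powers of $\Lambda$ are at most $C^k$. Then replace each $\Lambda^j$ by $Y(Y-1)\cdots(Y-j+1)$, which is unbiased for it when $Z=0$. The resulting statistics have second moment at most $(Ck)^k$, and this is at most $n^{1/2}$ for large $n$.

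Let $\hat\Phi$ and $\hat\Psi$ be the corresponding sample averages. Expanding $e^{a^TX}$ in its power series shows that
\[
\E\sup_a\{|\hat\Phi(a)-\Phi(a)|+|\hat\Psi(a)-\Psi(a)|\}\le C(e^{-ck}+n^{-1/4}).
\]
A minimizer $\hat\alpha$ of $|\hat\Phi|$ over the ball therefore satisfies $\E|\hat\alpha-\alpha|\le Ce^{-ck}$. Both $\E[ZY]$ and $\Psi(\alpha)$ lie between known positive constants, and $\Psi$ is Lipschitz. Truncate $\Pn[ZY]$ and $\hat\Psi(\hat\alpha)$ to those bounds and take the logarithm of their ratio. This estimator has risk at most $Ce^{-ck}$.

\emph{Lower bound.} Take $\lambda=\kappa=0$, let $U$ be independent of $X$, and put $k=\lceil2l_n\rceil$. In the first law, $\beta=0$ and $U$ is uniform on the points $i/(2k)$, $0\le i<2k$. Let $\Lambda_i=e^{c_\delta i/(2k)}$ and $f_i=\{2k(1+\Lambda_i^r)\}^{-1}$. For $b\in(0,1]$, solve
\begin{equation}\label{eq:match}
\sum_i\Lambda_i^j\Delta_i=0,\qquad
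\sum_i\Lambda_i^{j+r}\Delta_i=(e^{-jb}-1)\sum_i\Lambda_i^{j+r}f_i,\qquad 0\le j<k .
\end{equation}
The right-hand sides are at most $C^kb$ in modulus.

Order the exponents $j$ and $j+r$ as $e_1<\dots<e_{2k}$. Their gaps are at least $\operatorname{dist}(r,\mathbb Z)>0$. System \eqref{eq:match} prescribes the values of the polynomial $\sum_i\Delta_i\zeta^i$ at the nodes $\zeta_q=e^{c_\delta e_q/(2k)}$. These nodes stay in a fixed compact subset of $(0,\infty)$, and $|\zeta_q-\zeta_{q'}|\ge c|q-q'|/k$. The coefficients of the $q$th Lagrange basis polynomial are therefore bounded by
\[
\prod_{q'\ne q}\frac{1+\zeta_{q'}}{|\zeta_q-\zeta_{q'}|}\le\frac{(Ck)^{2k-1}}{(q-1)!\,(2k-q)!}\le C_1^k .
\]
Since $f_i\ge c/k$, taking $b=C_2^{-k}$ with $C_2$ large ensures $|\Delta_i|\le f_i$.

In the second law, $\beta=b$ and $U$ has masses $(1+\Lambda_i^r)(f_i+\Delta_i)$. They sum to one by the equations with $j=0$. In each arm, both laws of $Y$ are Poisson mixtures with means at most $M=e^{|c_\delta|+1}$. By \eqref{eq:match}, the unnormalized mixing measures have the same moments of orders $0,\dots,k-1$. The expansion
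\[
e^{-t}\frac{t^y}{y!}=\sum_{j\ge y}(-1)^{j-y}\binom jy\frac{t^j}{j!}
\]
then bounds the total variation distance between the two laws by $\sum_{j\ge k}(2M)^j/j!=o(1/n)$. Le Cam's two-point bound shows that the minimax risk is at least $\{1-o(1)\}b/2$. \qed

\subsection*{C.5: Proof of Proposition \ref{prop:nonid}}
Let $f_\theta(x,u)\in\mathbb R^4$ list the probabilities of $(Z,Y)$ given $(x,u)$. Put $M_{\theta'}(x)=\int f_{\theta'}f_{\theta'}^T\,dH$. By Remark \ref{rem:six}, this matrix is nonsingular when $\beta'\ne0$. By compactness, its inverse is bounded uniformly in $x$ and in $\theta'$ near $\theta$. Define
\[
F'(du\mid x)=F(du\mid x)+f_{\theta'}(x,u)^TM_{\theta'}(x)^{-1}\Big\{\int(f_\theta-f_{\theta'})\,dF(\cdot\mid x)\Big\}H(du).
\]
Then $\int f_{\theta'}\,dF'=\int f_\theta\,dF$ for each $x$. Summing the four coordinates shows that $F'(\cdot\mid x)$ has mass one. It is nonnegative for $\theta'$ near $\theta$, because $F(\cdot\mid x)\ge\epsilon H$. \qed

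\subsection*{C.6: Proof of Theorem \ref{thm:binary}}
\emph{Part (a).} Fix $x$, and write $\ell=\lambda^Tx$ and $p_z=p_z(x)$. Let $F_z$ be the law of $U$ given $X=x$ and $Z=z$. Then $F_1(du)\propto e^{c_\gamma u}F_0(du)$. So the planar curve
\[
u\mapsto\big(\expit(\ell+c_\delta u)-p_0,\ \ e^{c_\gamma u}\{\expit(\ell+\beta+c_\delta u)-p_1\}\big),\qquad u\in[0,1],
\]
has mean zero under $F_0$.

By the Fenchel--Bunt theorem, every point in the convex hull of a connected planar set is a convex combination of two of its points (Eggleston, 1958, Theorem 18). Hence the curve also has mean zero under a law on two points $u_1\le u_2$. We may assume both have positive mass, allowing $u_1=u_2$. This gives \eqref{eq:twopoint} with $u=u_2-u_1$, $\ell_0=\ell+c_\delta u_1$ and $\ell_1=\ell_0+\beta$.

Conversely, take a solution of \eqref{eq:twopoint}, and let $F_0$ put mass $1-q_0$ at $0$ and $q_0$ at $u$. Choose $k$ so that $e^k\int e^{c_\gamma t}F_0(dt)$ equals the observed odds of treatment. Set $F(dt\mid x)\propto(1+e^{k+c_\gamma t})F_0(dt)$, $\kappa^Tx=k$ and $\lambda^Tx=\ell_0$. This reproduces the law of $(Z,Y)$ given $x$, with effect $\ell_1-\ell_0$. With stratum indicators, these choices can be made separately in each stratum.

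\emph{Part (b).} Let $\beta\in\mathcal B(x)$ with $\beta<\tau(x)$, so that $u>0$. Put $v_0=\ell_0$, $v_1=\ell_0+c_\delta u$, $a_0=\logit p_0$ and $a_1=\logit p_1-\beta$. Eliminating $q_0$ and $q_1$ shows that \eqref{eq:twopoint} is equivalent to $v_0<a_0<a_1<v_1$ together with
\begin{equation}\label{eq:cross}
\Gamma(v_1)-\Gamma(v_0)=\log\frac{(e^{a_1}-e^{v_0})(e^{v_1}-e^{a_0})}{(e^{a_0}-e^{v_0})(e^{v_1}-e^{a_1})},
\qquad\Gamma(v)=rv+\log\frac{1+e^v}{1+e^{v+\beta}} .
\end{equation}
The right-hand side is positive, and it decreases when $[v_0,v_1]$ is enlarged.

The derivative $\Gamma'(v)=r+\expit(v)-\expit(v+\beta)$ is negative on at most one interval. Since $\Gamma(v_1)>\Gamma(v_0)$, the function $\Gamma$ is nondecreasing on $(-\infty,v_0]$ or on $[v_1,\infty)$. Extend $[v_0,v_1]$ on that side until it has length $c_\delta$. The left-hand side of \eqref{eq:cross} is now at least the right-hand side.

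Slide this interval to the left. As $v_1\downarrow a_1$, the right-hand side tends to infinity and the left-hand side stays bounded. By continuity, \eqref{eq:cross} holds for some interval of length $c_\delta$, that is, with $u=1$.

\emph{Part (c).} For $t\ge0$ define
\[
\chi(y;t,a)=\log\frac{(1+e^y)(1+e^{y+t+a})}{(1+e^{y+t})(1+e^{y+a})}
=\log\frac{\cosh\frac{t+a}2+\cosh\big(y+\frac{t+a}2\big)}{\cosh\frac{t-a}2+\cosh\big(y+\frac{t+a}2\big)} .
\]
The second form shows that $\inf_y\chi=-(t\star a^-)$ and $\sup_y\chi=t\star a^+$.

By part (a) it suffices to treat a two-point confounder. Label its values so that the upper one adds $t\in[0,\delta]$ to the outcome log odds and $a\in[-\gamma,\gamma]$ to the treatment log odds. Let $\ell_z$ be the outcome log odds at the lower value in arm $z$. Let $q_z'$ be the probability of the upper value given $Z=z$ and $Y=0$. Bayes' rule gives
\[
\logit p_z=\ell_z+\log(1-q'_z+q'_ze^t),\qquad
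\logit q_1'-\logit q_0'=a-\chi(\ell_0;t,\beta).
\]
Consequently
\[
\tau(x)-\beta=\chi\big(\logit q_0';\ t,\ a-\chi(\ell_0;t,\beta)\big).
\]
Since $\star$ is increasing in both arguments, this proves \eqref{eq:env}.

For sharpness, take a model with an intercept only, a binary $U$, $t=\delta$ and $a=\pm\gamma$. The quantities $\ell_0$ and $q'_0$ can then be chosen freely, so both bounds are approached. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Ali, E. (2026) Sharp minimax rates and adaptive estimation of latent proportions in bivariate Poisson mixtures. arXiv:2611.26047.
\item Blattman, C. (2009) From violence to voting: war and political participation in Uganda. \emph{American Political Science Review}, \textbf{103}, 231--247.
\item Bonhomme, S. (2012) Functional differencing. \emph{Econometrica}, \textbf{80}, 1337--1385.
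\item Bonhomme, S., Jochmans, K. and Weidner, M. (2026) Orthogonal moments in likelihood models. arXiv:2609.31561.
\item Carrasco, M. and Florens, J.-P. (2000) Generalization of GMM to a continuum of moment conditions. \emph{Econometric Theory}, \textbf{16}, 797--834.
\item Cavalier, L. and Hengartner, N. W. (2009) Estimating linear functionals in Poisson mixture models. \emph{Journal of Nonparametric Statistics}, \textbf{21}, 713--728.
\item Chamberlain, G. (2010) Binary response models for panel data: identification and information. \emph{Econometrica}, \textbf{78}, 159--168.
\item Ding, P. and VanderWeele, T. J. (2016) Sensitivity analysis without assumptions. \emph{Epidemiology}, \textbf{27}, 368--377.
\item Eggleston, H. G. (1958) \emph{Convexity}. Cambridge University Press.
\item Franks, A., D'Amour, A. and Feller, A. (2020) Flexible sensitivity analysis for observational studies without observable implications. \emph{Journal of the American Statistical Association}, \textbf{115}, 1730--1746.
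\item Imbens, G. W. (2003) Sensitivity to exogeneity assumptions in program evaluation. \emph{American Economic Review}, \textbf{93}, 126--132.
\item Jun, S. J. and Zincenko, F. (2026) Sensitivity analysis for the average treatment effect under discrete unobserved confounders. arXiv:2606.22255.
\item Lee, W.-C. (2011) Bounding the bias of unmeasured factors with confounding and effect-modifying potentials. \emph{Statistics in Medicine}, \textbf{30}, 1007--1017.
\item Lepp\"al\"a, K. (2026) E-value formulae for the odds ratio. \emph{REVSTAT}, \textbf{24}, 107--114.
\item Levin, B. Ya. (1996) \emph{Lectures on Entire Functions}. American Mathematical Society.
\item Lindsay, B. G. (1983) Efficiency of the conditional score in a mixture setting. \emph{Annals of Statistics}, \textbf{11}, 486--497.
\item Rosenbaum, P. R. and Rubin, D. B. (1983) Assessing sensitivity to an unobserved binary covariate in an observational study with binary outcome. \emph{Journal of the Royal Statistical Society, Series B}, \textbf{45}, 212--218.
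\item Stefanski, L. A. and Carroll, R. J. (1987) Conditional scores and optimal scores for generalized linear measurement-error models. \emph{Biometrika}, \textbf{74}, 703--716.
\item Steutel, F. W. and van Harn, K. (2004) \emph{Infinite Divisibility of Probability Distributions on the Real Line}. Marcel Dekker.
\item Titchmarsh, E. C. (1926) The zeros of certain integral functions. \emph{Proceedings of the London Mathematical Society}, \textbf{25}, 283--302.
\item Tsiatis, A. A. and Ma, Y. (2004) Locally efficient semiparametric estimators for functional measurement error models. \emph{Biometrika}, \textbf{91}, 835--848.
\item van der Vaart, A. W. (1988) Estimating a real parameter in a class of semiparametric models. \emph{Annals of Statistics}, \textbf{16}, 1450--1474.
\item van der Vaart, A. W. (1998) \emph{Asymptotic Statistics}. Cambridge University Press.
\item Wu, Y. and Yang, P. (2016) Minimax rates of entropy estimation on large alphabets via best polynomial approximation. \emph{IEEE Transactions on Information Theory}, \textbf{62}, 3702--3720.
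\item Yadlowsky, S., Namkoong, H., Basu, S., Duchi, J. and Tian, L. (2022) Bounds on the conditional and average treatment effect with unobserved confounding factors. \emph{Annals of Statistics}, \textbf{50}, 2587--2615.
\item Zhang, B. and Tchetgen Tchetgen, E. J. (2019) A semiparametric approach to model-based sensitivity analysis in observational studies. arXiv:1910.14130.
\end{list}

\end{document}
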